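\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\D{{\mathcal D}}
\def\G{{\Gamma}}
\def\L{{\Lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHOM}{RHOM}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{$p$-dg algebras and the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which unimodular lattices are Grothendieck groups of positively graded finite dimensional $p$-dg algebras of finite global dimension, for $p$ an odd prime. For $p=3$ they are exactly the lattices which have a fixed-point-free isometry of order three and whose rank is divisible by $12$. Thus $E_8$ does not occur, and the smallest positive definite lattices which do are the Leech lattice and four other Niemeier lattices. The algebra can be chosen to be Koszul, with the grading shift inducing a prescribed isometry, and with projective and simple modules spanning the two halves of a prescribed invariant gluing. For general $p$ the only obstruction is a determinant over $\Z[\zeta_p]$. It forces the rank of a positive definite lattice to be divisible by $4p(p-1)$.
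\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattices and Grothendieck groups}
The Euler form of a finite dimensional algebra of finite global dimension is unimodular. When it is also symmetric, the Grothendieck group is a unimodular lattice. Dancso and Licata \cite{DL} used this to lift the gluing of the cut and flow lattices of a graph to the module category of a Koszul algebra. The unimodular lattice in their construction is always $\Z^n$. They asked whether other unimodular lattices, the Leech and Niemeier lattices in particular, arise from homologically finite structures in classical or $p$-dg homological algebra.

The closest earlier result is due to Orlov \cite{O}. He showed that every matrix in $SL_n(\Z)$ is the Euler matrix of a smooth dg algebra, so that in the dg setting no positive definite unimodular lattice is excluded. This paper treats the $p$-dg half of the question, where the answer is different. There is an arithmetic obstruction, and the Leech lattice has the smallest rank in which a positive definite lattice can avoid it.

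\subsection{$p$-dg algebras and cyclotomic lattices}
Fix an odd prime $p$ and a field $k$ of characteristic $p$. A {\em $p$-dg algebra} \cite{K,KQ,Q} is a graded $k$-algebra $A$ with a derivation $\partial$ of degree one such that $\partial^p=0$. We call $A$ {\em finite} if it is finite dimensional, positively graded and of finite global dimension; see Definition~\ref{def:finite}.

A finite $p$-dg algebra has a derived category $\D(A)$, whose Grothendieck group $K_0(A)$ carries the Euler form
$$\chi([M],[N])=\sum_{i\in\Z}(-1)^i\dim\Hom_{\D(A)}(M,N[i]).$$
We say that $A$ {\em categorifies} an integer lattice $\L$ if $(K_0(A),\chi)\cong\L$.

The grading shift acts on $K_0(A)$ as an isometry $g$ with $1+g+\dots+g^{p-1}=0$. We call such an isometry {\em $p$-cyclotomic}. On a nonzero lattice, this is the same as an isometry of order $p$ with no nonzero fixed vector. So a $p$-dg algebra categorifies a lattice together with one of its symmetries. For $p=3$ we prove the following (Theorem~\ref{thm:three} and Corollary~\ref{cor:list}).

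\begin{theorem*}
A unimodular lattice $\L$ is categorified by a finite $3$-dg algebra if and only if it has a $3$-cyclotomic isometry and its rank is divisible by $12$. The algebra can be chosen to be Koszul, with the grading shift inducing any given $3$-cyclotomic isometry.

The nonzero positive definite lattices of smallest rank which occur are the Leech lattice and the Niemeier lattices with root systems $A_2^{12}$, $D_4^6$, $E_6^4$ and $E_8^3$.
\end{theorem*}

In particular the Leech lattice is the Grothendieck group of a $3$-dg algebra with twelve simple modules, and an element of order three of Conway's group $Co_0$ lifts to an autoequivalence. The lattice $E_8$ also has a $3$-cyclotomic isometry, but it is not categorified.

For arbitrary $p$, a $p$-cyclotomic isometry makes $\L$ a module over $\OO=\Z[\zeta]$, where $\zeta$ is a primitive $p$th root of unity, and the form on $\L$ lifts to an $\OO$-valued form. This is a $q$-lattice, in the spirit of \cite{DL}, at the root of unity $q=\zeta$. Theorem~\ref{thm:main} shows that its determinant is the only obstruction to categorification. Computing the determinant gives the following (Theorem~\ref{thm:p}).

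\begin{theorem*}
If a positive definite lattice is categorified by a finite $p$-dg algebra, then its rank is divisible by $4p(p-1)$. For $p\leq19$, every positive definite unimodular lattice of such a rank which has a $p$-cyclotomic isometry is categorified.
\end{theorem*}

Thus $3$ is the only odd prime at which the Leech lattice appears, although it has $p$-cyclotomic isometries for $p=5,7,13$ as well.

The algebras we use extend the bipartite algebras of \cite{DL}. With two vertices they go back to Green \cite{G}. The idea of building an algebra from a factorisation of its Euler matrix into elementary matrices is Orlov's \cite{O}. The obstruction starts from Wilson's theorem on graded Cartan determinants \cite{Wi}. What is added here is the passage to cyclotomic lattices, the computation of the obstruction, and the resulting classification.

Two limits of the result should be stated. First, the algebras we construct have zero differential. Their categories $\D(A)$ are still built from $p$-complexes, and no choice of differential produces further lattices. Second, the obstruction is proved only under our finiteness hypothesis. A $p$-dg algebra of infinite global dimension may still have compact simple modules, and we have not been able to decide whether such an algebra can categorify $E_8$.

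\subsection{Plan}
Section~\ref{sec:alg} computes the Grothendieck group of a finite $p$-dg algebra and introduces ordered graph algebras. Section~\ref{sec:lat} translates between integer lattices with a cyclotomic isometry and forms over $\OO$, and computes the determinant. Section~\ref{sec:cat} proves the classification.

\section{Finite $p$-dg algebras}\label{sec:alg}

Throughout, $\{j\}$ raises degrees by $j$, and a bar denotes complex conjugation on $\Q(\zeta)$. In \cite{KQ} the differential has degree two; our conventions correspond to the evenly graded part of that theory.

\subsection{$p$-complexes}
A {\em $p$-complex} is a graded module over $H=k[\partial]/(\partial^p)$. Finite dimensional $p$-complexes, modulo maps which factor through free modules, form a triangulated category $\mathcal S$. Its Grothendieck group is
$$\Z[q]/(1+q+\dots+q^{p-1})=\OO,$$
where $q=\zeta$ is the class of $k\{1\}$ \cite{K}. The class of a $p$-complex is its graded dimension evaluated at $\zeta$.

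Let $\ell:\OO\to\Z$ be the additive map with
$$\ell(1)=1,\qquad \ell(\zeta)=-1,\qquad \ell(\zeta^j)=0\quad(2\leq j\leq p-1).$$
Since $\Tr_{\Q(\zeta)/\Q}(\zeta^j)$ is $p-1$ when $p\mid j$ and is $-1$ otherwise, we have
\begin{equation}\label{eq:rho}
\ell(x)=\Tr(\rho x),\qquad\text{where }\rho=\frac{1-\zeta^{-1}}{p}.
\end{equation}

\begin{lemma}\label{lem:ell}
For $V\in\mathcal S$, only finitely many of the spaces $\Hom_{\mathcal S}(k,V[i])$ are nonzero, and
$$\sum_i(-1)^i\dim\Hom_{\mathcal S}(k,V[i])=\ell([V]).$$
\end{lemma}

\begin{proof}
By the long exact sequence it suffices to treat $V=k\{j\}$. For any $p$-complex $U$,
$$\Hom_{\mathcal S}(k,U)=(\ker\partial\cap U^0)/\partial^{p-1}U^{1-p}.$$
The injective hull of $k$ is $H\{1-p\}$. Hence $k[1]$ is the indecomposable module $W$ with a basis in degrees $1-p,\dots,-1$. Taking the injective hull of $W$ gives $k[2]=k\{-p\}$.

It follows that $\Hom_{\mathcal S}(k,k\{j\}[2m])$ is one dimensional if $j=mp$, and zero otherwise. On $W$ we have $\partial^{p-1}=0$, and $\ker\partial$ is the line in degree $-1$. So $\Hom_{\mathcal S}(k,k\{j\}[2m+1])$ is one dimensional if $j=mp+1$, and zero otherwise. The alternating sum is therefore $\ell(\zeta^j)$.
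\end{proof}

\subsection{The Grothendieck group}

\begin{definition}\label{def:finite}
A $p$-dg algebra $A$ is {\em finite} if
\begin{enumerate}
\item $A=\bigoplus_{j\geq0}A^j$ is finite dimensional;
\item $A^0$ is spanned by nonzero orthogonal idempotents $e_1,\dots,e_r$ with $\partial e_i=0$;
\item the underlying algebra has finite global dimension.
\end{enumerate}
We write $P_i=Ae_i$, and $L_i$ for its one dimensional quotient in degree zero. The {\em graded Cartan matrix} $C(q)$ has entries $C(q)_{ij}=\sum_d\dim(e_iA^de_j)\,q^d$.
\end{definition}

The derived category of $p$-dg modules over $A$ is obtained by inverting the maps which are stable isomorphisms of $p$-complexes. We use the following facts about it from \cite{Q}; see also \cite[Section 2]{KQ}.
\begin{itemize}
\item It is triangulated, and short exact sequences of $p$-dg modules give exact triangles.
\item For every module $M$, the module $M\otimes H$ is isomorphic to zero.
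\item There is a bifunctor $\RHOM_A(M,N)$ with values in the stable category of $p$-complexes, exact in each variable. Morphisms $M\to N$ in the derived category are stable morphisms $k\to\RHOM_A(M,N)$, and $\RHOM_A(P_i,N)=e_iN$.
\end{itemize}

Let $\D(A)$ be the full triangulated subcategory generated by the modules $P_i\{j\}$, and let $K_0(A)$ be its Grothendieck group. For $M,N\in\D(A)$ the $p$-complex $\RHOM_A(M,N)$ lies in $\mathcal S$, since this holds for the generators. We may therefore define
$$\langle[M],[N]\rangle=[\RHOM_A(M,N)]\in\OO.$$
By Lemma~\ref{lem:ell}, the Euler form is a finite sum, and
\begin{equation}\label{eq:euler}
\chi(x,y)=\ell(\langle x,y\rangle).
\end{equation}

\begin{proposition}\label{prop:K0}
Let $A$ be a finite $p$-dg algebra. Then $K_0(A)$ is a free $\OO$-module with basis $[P_1],\dots,[P_r]$, on which $\zeta$ acts by the grading shift. The form $\langle\,,\rangle$ is antilinear in its first argument and linear in its second. Its Gram matrix in this basis is $C(\zeta)$, and $\det C(\zeta)=1$.
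\end{proposition}

\begin{proof}
The module $M\otimes H$ has a filtration with quotients $M,M\{1\},\dots,M\{p-1\}$. So the grading shift makes $K_0(A)$ an $\OO$-module, and the classes $[P_i]$ generate it. Shifting the second argument of $\RHOM_A$ by $\{1\}$ shifts the result by $\{1\}$, and shifting the first shifts it by $\{-1\}$. This gives sesquilinearity. The Gram matrix is $C(\zeta)$ because $\RHOM_A(P_i,P_j)=e_iAe_j$.

For the determinant we recall Wilson's argument \cite{Wi}. Forget the differential. Each $L_i$ has a finite graded projective resolution whose terms are sums of modules $P_j\{d\}$ with $d\geq0$. Taking graded dimensions shows that $C(q)$ is invertible over $\Z[q]$. Hence $\det C(q)$ is constant, and it equals $1$ because $C(0)$ is the identity.

Finally, generators with an invertible Gram matrix are linearly independent.
\end{proof}

\begin{example}
For $A=k$ and $p=3$, the Euler form has matrix $\left[\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right]$ in the basis $1,\zeta$. The $\OO$-valued form is Hermitian here, but the Euler form is not symmetric. This mismatch is the source of the obstruction in Section~\ref{sec:lat}.
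\end{example}

\subsection{Ordered graph algebras}

\begin{definition}
An {\em ordered graph} $\G$ is a directed graph without loops on the vertices $1,\dots,r$, with a total order $x_1<\dots<x_m$ on its edges and a positive integer $d(x)$ attached to each edge $x$. Write $t(x)$ and $h(x)$ for the tail and head of $x$, and multiply paths by concatenation from left to right. We define
$$A(\G)=\mathrm{Path}(\G)/(xy:\ x>y).$$
We grade $A(\G)$ by giving $x$ degree $d(x)$, and we set $\partial=0$.
\end{definition}

The algebra attached in \cite{DL} to a bipartite graph with parts $V_0,V_1$ is a special case. Double each edge, and order the edges leaving $V_1$ before those leaving $V_0$.

Let $E_{ij}$ denote the matrix unit.

\begin{proposition}\label{prop:graph}
The algebra $A=A(\G)$ is a finite $p$-dg algebra, and it is Koszul for the path length grading. Its graded Cartan matrix is
$$C(q)=\big(I+q^{d(x_1)}E_{t(x_1)h(x_1)}\big)\cdots\big(I+q^{d(x_m)}E_{t(x_m)h(x_m)}\big).$$
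Every finite dimensional $p$-dg module belongs to $\D(A)$, and $\langle[P_i],[L_j]\rangle=\delta_{ij}$.
\end{proposition}

\begin{proof}
There are no loops, so no edge can follow itself in a path. Hence $A$ has a basis consisting of the paths whose edges strictly increase. There are finitely many such paths, and expanding the displayed product counts them by degree.

Sorting the paths which end at $j$ by their last edge gives an exact sequence
$$0\to\bigoplus_{h(x)=j}Ax\to P_j\to L_j\to0.$$
For an edge $x$, right multiplication by $x$ kills exactly the basis paths ending at $t(x)$ whose last edge is greater than $x$. It sends the others to distinct basis paths. This gives an exact sequence
$$0\to\bigoplus_{y>x,\ h(y)=t(x)}(Ay)\{d(x)\}\to P_{t(x)}\{d(x)\}\to Ax\to0.$$
By downward induction on $x$, each $Ax$ has a finite projective resolution, and hence so does each $L_j$. All the differentials are multiplications by single edges. So $A$ is Koszul for path length and has finite global dimension.

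Since $\partial=0$, these are also exact sequences of $p$-dg modules. Thus $L_j\in\D(A)$. A finite dimensional $p$-dg module $M$ is filtered by the submodules $M^{\geq d}$, and the quotients are sums of modules $L_j\{d\}$. So $M\in\D(A)$. The last claim follows from $\RHOM_A(P_i,L_j)=e_iL_j$.
\end{proof}

\section{Cyclotomic lattices}\label{sec:lat}

\subsection{Forms over $\OO$}

\begin{definition}
A {\em cyclotomic lattice} is a finitely generated projective $\OO$-module $\L$ with a sesquilinear form $\langle\,,\rangle:\L\times\L\to\OO$, not required to be Hermitian. It is {\em unimodular} if $x\mapsto\langle x,\cdot\rangle$ is a bijection $\L\to\Hom_\OO(\L,\OO)$. It has {\em trivial determinant} if it has an $\OO$-basis whose Gram matrix has determinant $1$.
\end{definition}

Multiplying one basis vector by a unit $u$ multiplies the Gram determinant by $u\bar u$. A general change of basis multiplies it by $u\bar u$, where $u$ is the determinant of the change of basis matrix. So a free cyclotomic lattice has trivial determinant exactly when its Gram determinant, in any basis, has the form $u\bar u$ with $u\in\OO^\times$.

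Now let $(\L,b)$ be a unimodular integer lattice with a $p$-cyclotomic isometry $g$. Letting $\zeta$ act by $g$ makes $\L$ a torsion-free, hence projective, $\OO$-module. We write $r$ for its rank over $\OO$, so that its rank over $\Z$ is $(p-1)r$.

\begin{lemma}\label{lem:lift}
There is a unique sesquilinear form $\langle\,,\rangle:\L\times\L\to\OO$ with $b=\ell\circ\langle\,,\rangle$. It is unimodular, and $\eta(x,y)=\rho\langle x,y\rangle$ is a Hermitian form with $b=\Tr\circ\,\eta$.
\end{lemma}

\begin{proof}
The matrix $(\ell(\zeta^{j-i}))_{0\leq i,j\leq p-2}$ is unitriangular. So composition with $\ell$ is a bijection $\Hom_\OO(M,\OO)\to\Hom_\Z(M,\Z)$ for $M=\OO$, and hence for every finitely generated projective $M$.

We must therefore define $\langle x,\cdot\rangle$ to be the $\OO$-linear map corresponding to $b(x,\cdot)$. The identity $b(gx,y)=b(x,g^{-1}y)$ shows that the form is antilinear in $x$. It is unimodular because $b$ is.

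Equation~\eqref{eq:rho} gives $b=\Tr\circ\,\eta$. For every $a\in\OO$, the symmetry of $b$ gives
$$\Tr(a\,\eta(x,y))=b(x,ay)=b(ay,x)=\Tr\big(a\,\overline{\eta(y,x)}\big).$$
The trace form is nondegenerate, so $\eta(x,y)=\overline{\eta(y,x)}$.
\end{proof}

We call this cyclotomic lattice $\L_g$.

\subsection{The determinant}
For each infinite place $v$ of $\Q(\zeta)$, let $s_v$ be the number of negative eigenvalues of $\eta$ at $v$. Over $\mathbb R$ the form $b$ is the orthogonal sum of the forms $2\operatorname{Re}\eta_v$. So $b$ has $2\sum_vs_v$ negative eigenvalues.

\begin{proposition}\label{prop:det}
If $\L_g$ has trivial determinant, then
\begin{equation}\label{eq:cond}
2p\mid r\qquad\text{and}\qquad s_v\equiv r/2\pmod2\quad\text{for every }v.
\end{equation}
The converse holds for $p\leq19$.
\end{proposition}

\begin{proof}
Under either hypothesis $\L$ is free over $\OO$, since $\OO$ is a principal ideal domain for $p\leq19$ \cite[Theorem 11.1]{Wa}. Choose a basis. Let $\delta\in\OO^\times$ be the Gram determinant of $\langle\,,\rangle$, and let $\Delta$ be that of $\eta$. Then $\delta=\rho^{-r}\Delta$, and $\Delta$ is real with sign $(-1)^{s_v}$ at $v$.

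We have $\bar\rho=-\zeta\rho$, so $\delta=(-\zeta)^r\bar\delta$. Modulo $1-\zeta$ the elements $\delta$ and $\bar\delta$ are equal and nonzero. Hence $(-1)^r\equiv1\pmod p$, and $r$ is even. Using $\rho^{-2}=-\zeta/(\rho\bar\rho)$, we obtain
\begin{equation}\label{eq:delta}
\delta=(-\zeta)^{r/2}\,(\rho\bar\rho)^{-r/2}\,\Delta.
\end{equation}
The element $\rho\bar\rho$ is totally positive. So $\delta$ is real if and only if $p\mid r/2$, and in that case its sign at $v$ is $(-1)^{r/2+s_v}$. Thus \eqref{eq:cond} holds if and only if $\delta$ is real and totally positive. This is the case whenever $\delta=u\bar u$.

For the converse it is enough to show that, for $p\leq 19$, every totally positive unit of $F=\Q(\zeta+\zeta^{-1})$ is the square of a unit of $F$. Let $F'$ be the narrow Hilbert class field of $F$. The quadratic extension $\Q(\zeta)/F$ is ramified at $p$, so $F'\cap\Q(\zeta)=F$. Therefore $F'(\zeta)/\Q(\zeta)$ is an unramified abelian extension of degree $[F':F]$. Since $\Q(\zeta)$ has class number one, $F'=F$.

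It follows that the units of $F$ realise all $2^{[F:\Q]}$ patterns of signs. By Dirichlet's unit theorem, this number is also the order of the group of units modulo squares. So a totally positive unit is a square.
\end{proof}

\section{Categorified unimodular lattices}\label{sec:cat}

\subsection{Realisation and gluing}
We use the theorem of Bass, Milnor and Serre \cite{BMS} that, for the ring of integers $R$ of a number field and $r\geq3$, the group $SL_r(R)$ is generated by the elementary matrices $I+aE_{ij}$ with $i\neq j$ and $a\in R$. For $p=3$ this also follows from the Euclidean algorithm in $\OO$.

\begin{theorem}\label{thm:main}
Let $\L$ be a cyclotomic lattice of rank $r\geq3$. The following are equivalent:
\begin{enumerate}
\item $\L\cong(K_0(A),\langle\,,\rangle)$ for a finite $p$-dg algebra $A$;
\item $\L$ has trivial determinant;
\item $\L\cong(K_0(A(\G)),\langle\,,\rangle)$ for an ordered graph $\G$.
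\end{enumerate}
Suppose these hold, and let $\L_1\subseteq\L$ be a submodule of rank $n$ such that $\L_1$ and $\L/\L_1$ are free. Then $\G$ and the isomorphism can be chosen so that $[P_1],\dots,[P_n]$ is a basis of $\L_1$, and $[L_{n+1}],\dots,[L_r]$ is a basis of its right orthogonal complement.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:K0} gives $(1)\Rightarrow(2)$, and Proposition~\ref{prop:graph} gives $(3)\Rightarrow(1)$.

Assume (2). Extend a basis of $\L_1$ to a basis of $\L$; if no submodule is specified, take $\L_1=0$. After multiplying one basis vector by a unit, the Gram matrix $G$ lies in $SL_r(\OO)$. The inverse of an elementary matrix is elementary, so $G$ is a product of matrices $I+aE_{ij}$.

Since $\zeta+\zeta^2+\dots+\zeta^p=0$, each $a\in\OO$ can be written as $\sum_{d=1}^pn_d\zeta^d$ with all $n_d\geq0$. Then
$$I+aE_{ij}=\prod_{d=1}^p(I+\zeta^dE_{ij})^{n_d}.$$
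So there is a factorisation
$$G=(I+\zeta^{d_1}E_{i_1j_1})\cdots(I+\zeta^{d_m}E_{i_mj_m}),\qquad i_s\neq j_s,\quad 1\leq d_s\leq p.$$
Let $\G$ have edges $x_1<\dots<x_m$, where $x_s$ runs from $i_s$ to $j_s$ and has degree $d_s$. By Proposition~\ref{prop:graph}, $C(\zeta)=G$. By Proposition~\ref{prop:K0}, sending the $i$th basis vector to $[P_i]$ is an isomorphism of cyclotomic lattices. This proves (3).

The form is unimodular and $\langle[P_i],[L_j]\rangle=\delta_{ij}$. Hence the classes $[L_j]$ form a basis, and pairing with $[P_i]$ on the left reads off the coefficient of $[L_i]$. The last assertion follows.
\end{proof}

The last part of the theorem is the $p$-dg counterpart of the description of flows by projectives and cuts by simples in \cite{DL}. For $p\leq19$ it applies to every primitive $g$-invariant sublattice of an integer lattice with $\L_g$ as in the theorem. The right orthogonal complement is then the ordinary orthogonal complement for $b$.

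\begin{corollary}
Let $\L$ be a unimodular integer lattice of rank at least three, and extend its form sesquilinearly to $\L\otimes\OO$. Then $\L\otimes\OO\cong(K_0(A),\langle\,,\rangle)$ for a finite $p$-dg algebra $A$ if and only if $\det\L=1$. In particular this holds for all $24$ Niemeier lattices and every odd $p$.
\end{corollary}

\begin{proof}
The determinant of $\L$ is $\pm1$, and $-1$ is not of the form $u\bar u$.
\end{proof}

\subsection{The Euler form}
We now ask for the Grothendieck group itself, with its integer Euler form, to be a given lattice.

\begin{theorem}\label{thm:p}
Let $\L$ be a nonzero unimodular integer lattice with a $p$-cyclotomic isometry $g$. The following are equivalent:
\begin{enumerate}
\item $\L$ is categorified by a finite $p$-dg algebra whose grading shift induces $g$;
\item $\L$ is categorified by an ordered graph algebra whose grading shift induces $g$;
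\item $\L_g$ has trivial determinant.
\end{enumerate}
These conditions imply \eqref{eq:cond}, and for $p\leq19$ they are equivalent to it. If $\L$ is positive definite, then \eqref{eq:cond} holds if and only if the rank of $\L$ is divisible by $4p(p-1)$.
\end{theorem}

\begin{proof}
By \eqref{eq:euler} and the uniqueness in Lemma~\ref{lem:lift}, an isometry $(K_0(A),\chi)\cong\L$ taking the grading shift to $g$ is the same thing as an isomorphism $(K_0(A),\langle\,,\rangle)\cong\L_g$.

So (1) implies (3) by Proposition~\ref{prop:K0}. If (3) holds, then $r\geq2p$ by Proposition~\ref{prop:det}, and Theorem~\ref{thm:main} gives (2). Clearly (2) implies (1). The comparison with \eqref{eq:cond} is Proposition~\ref{prop:det}.

If $\L$ is positive definite, every $s_v$ is zero. Then \eqref{eq:cond} says that $4p\mid r$, and the rank of $\L$ is $(p-1)r$.
\end{proof}

By Proposition~\ref{prop:K0} and the first paragraph of the proof of Lemma~\ref{lem:lift}, any lattice categorified by a finite $p$-dg algebra is unimodular, and the grading shift is a $p$-cyclotomic isometry of it. So Theorem~\ref{thm:p} accounts for all such lattices.

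\begin{remark}\label{rmk:even}
A lattice with a $p$-cyclotomic isometry is even, because
$$b(x,x)=-\sum_{j=1}^{p-1}b(x,g^jx)=-2\sum_{j=1}^{(p-1)/2}b(x,g^jx).$$
Hence $\D(A)$ has no exceptional objects when its Euler form is symmetric. In particular $e_iAe_i\neq k$ for every $i$. So the Koszul algebras of Theorem~\ref{thm:p} are never quasi-hereditary, in contrast with bipartite algebras.
\end{remark}

\subsection{The Leech and Niemeier lattices}
For $p=3$ the sign condition in \eqref{eq:cond} holds automatically.

\begin{theorem}\label{thm:three}
Let $\L$ be a nonzero unimodular lattice with a $3$-cyclotomic isometry $g$. The equivalent conditions of Theorem~\ref{thm:p} hold if and only if the rank of $\L$ is divisible by $12$.
\end{theorem}

\begin{proof}
The field $\Q(\zeta)$ has a single infinite place; write $s$ for $s_v$. The lattice $\L$ has rank $2r$ and signature $2r-4s$. It is even by Remark~\ref{rmk:even}, and it is unimodular, so its signature is divisible by $8$. Thus $r$ is even and $r/2\equiv s\pmod2$. Condition \eqref{eq:cond} therefore reduces to $6\mid r$.
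\end{proof}

\begin{corollary}\label{cor:list}
\leavevmode
\begin{enumerate}
\item A nonzero positive definite lattice of rank at most $24$ is categorified by a finite $p$-dg algebra if and only if $p=3$ and it is the Leech lattice or a Niemeier lattice with root system $A_2^{12}$, $D_4^6$, $E_6^4$ or $E_8^3$.
\item The indefinite lattices categorified by finite $3$-dg algebras are the even unimodular lattices $\mathrm{II}_{a,c}$ for which $a$ and $c$ are even and $12\mid a+c$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{thm:p} the rank is divisible by $4p(p-1)$, so $p=3$ and the rank is $24$. The even unimodular positive definite lattices of rank $24$ which admit a module structure over $\Z[\zeta_3]$, with $\zeta_3$ acting isometrically, are exactly the five listed \cite{HKN}. Theorem~\ref{thm:three} applies to each of them.

(2) The conditions are necessary by Remark~\ref{rmk:even} and Theorem~\ref{thm:three}, together with the fact that $\L$ has $2(r-s)$ positive and $2s$ negative eigenvalues.

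Conversely, by the classification of indefinite unimodular lattices \cite[Chapter 15]{CS}, such a lattice is an orthogonal sum of copies of $\mathrm{II}_{2,2}$ and of $E_8$ or its negative. The lattice $E_8$ has a $3$-cyclotomic isometry, namely the tenth power of a Coxeter element. So does $\mathrm{II}_{2,2}=\OO\oplus\Hom_\Z(\OO,\Z)$. Now apply Theorem~\ref{thm:three}.
\end{proof}

\begin{example}
Let $p=3$ and let $\L$ be positive definite. In \eqref{eq:delta} the factor $(\rho\bar\rho)^{-r/2}\Delta$ is then a positive unit of $\Z$, so $\delta=(-\zeta)^{r/2}$ in every basis. For $E_8$ we have $r=4$ and $\delta=\zeta^2$, so $E_8$ is not categorified.

For the Leech lattice $r=12$ and $\delta=1$. Take any $\OO$-basis of the complex Leech lattice, and factor the Gram matrix of $\langle\,,\rangle$ by the Euclidean algorithm. The proof of Theorem~\ref{thm:main} then gives an ordered graph $\G$ with twelve vertices and edges of degrees $1$, $2$ and $3$. The category $\D(A(\G))$ has the Leech lattice as its Grothendieck group, and its grading shift lifts a fixed-point-free element of order three of $Co_0$.
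\end{example}

\end{document}
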